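\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathfrak H}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of Gaussian fluctuations]{A short proof of Gaussian fluctuations for the stochastic heat equation with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Nualart, Viitasaari and Zheng proved that, for the nonlinear stochastic heat equation with Riesz noise of index $\beta$, the normalized integral of the solution over a ball of radius $R$ is within $O(R^{-\beta/2})$ of the normal law in total variation. We give a shorter proof, valid for every Lipschitz coefficient and all $0<\beta<\min(d,2)$. It differentiates the solution only along predictable directions and needs no pointwise kernel estimate for the Malliavin derivative. The rate comes from a Gronwall argument and H\"older's inequality. The same argument gives the exact asymptotic variance and the functional central limit theorem.
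\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be the mild solution on $\R_+\times\R^d$ of
\begin{equation}\label{eq:SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+\sigma(u)\dot W,\qquad u(0,\cdot)=1 .
\end{equation}
Here $\sigma$ is Lipschitz, $\sigma(1)\ne0$, and the centered Gaussian noise satisfies $\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)|x-y|^{-\beta}$ for some $0<\beta<\min(d,2)$. Write $B_R=\{x\in\R^d:|x|\le R\}$ and
\begin{gather*}
G_R(t)=\int_{B_R}[u(t,x)-1]\,dx,\qquad \sigma_R^2=\E[G_R(t)^2],\\
\eta(s)=\E[\sigma(u(s,0))],\qquad k_\beta=\int_{B_1^2}|x-y|^{-\beta}\,dx\,dy .
\end{gather*}
Let $Z\sim N(0,1)$ and $d_{\rm TV}(F,Z)=\sup_A|\mathbb P(F\in A)-\mathbb P(Z\in A)|$, the supremum being over Borel sets. Our purpose is to give a simpler proof of the main theorem of Huang, Nualart, Viitasaari and Zheng \cite{HNVZ}.

\begin{theorem}\label{thm:TV}
Fix $t>0$. There is a constant $C=C(t,\beta,d,\sigma)$ such that, for every $R>0$, we have $\sigma_R>0$ and
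\[
d_{\rm TV}\big(G_R(t)/\sigma_R,\,Z\big)\le CR^{-\beta/2}.
\]
In addition,
\begin{equation}\label{eq:var}
\lim_{R\to\infty}R^{\beta-2d}\sigma_R^2=k_\beta\int_0^t\eta^2(s)\,ds\in(0,\infty).
\end{equation}
\end{theorem}

The proof in \cite{HNVZ} uses the Malliavin--Stein method of Nourdin and Peccati \cite{NP}, in the form developed in \cite{HNV,NZhou}. One writes $F=G_R(t)/\sigma_R$ as a stochastic integral $\delta(v)$ and estimates the variance of $\langle DF,v\rangle_\HH$, where $D$ is the Malliavin derivative and $\HH$ is the Hilbert space of the noise. The essential input is the pointwise bound
\begin{equation}\label{eq:pointwise}
\|D_{s,y}u(t,x)\|_{L^m(\Omega)}\le Cp_{t-s}(x-y)
\end{equation}
of Chen and Huang \cite{CH}, in which $p_t$ is the heat kernel. Together with the Clark--Ocone formula, it reduces the rate to two integrals in ten spatial variables, each containing six heat kernels and three Riesz kernels.

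We use neither \eqref{eq:pointwise} nor these integrals, and we do not estimate that variance. Instead, we write the derivative of the solution of Stein's equation, evaluated at $F$, as a constant plus an It\^o integral. After this, the integrand $v$ has to be differentiated only in \emph{predictable} directions $h$. Put
\[
q=2d/\beta>2,\qquad \|h\|_{m;\HH}=\big(\E\|h\|_\HH^m\big)^{1/m},
\]
and let $D_h$ be the Malliavin derivative in the direction $h$. Call a predictable process \emph{regular} if it belongs to $\DD^{1,m}(\HH)$ for all $m\ge2$. These notions are recalled in Section \ref{sec:prel}.

\begin{proposition}\label{prop:stein}
Let $v$ be regular, with $\|v\|_{2;\HH}=1$. Suppose that $\|D_hv\|_{2;\HH}\le\varepsilon\|h\|_{q;\HH}$ for all predictable $h\in L^q(\Omega;\HH)$. Then
\[
d_{\rm TV}(\delta(v),Z)\le C_q\,\varepsilon\,\|v\|_{q;\HH}.
\]
\end{proposition}

The hypothesis is easy to check for \eqref{eq:SHE}. A shift of the noise in the direction $h$ acts as a forcing term, which lies in $L^q(\R^d)$ by the Hardy--Littlewood--Sobolev inequality. A Gronwall argument shows that the response $x\mapsto\|D_hu(t,x)\|_{L^2(\Omega)}$ lies in $L^q(\R^d)$ as well (Lemma \ref{lem:key}). The average of such a function over $B_R$ is $O(R^{-d/q})=O(R^{-\beta/2})$, which is the rate in Theorem \ref{thm:TV}.

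The same lemma gives \eqref{eq:var}. It also gives the second theorem of \cite{HNVZ}, without a multivariate Stein bound.

\begin{theorem}\label{thm:FCLT}
Let $T>0$ and let $Y$ be a standard Brownian motion. As $R\to\infty$, the process $\{R^{\frac\beta2-d}G_R(t)\}_{t\in[0,T]}$ converges in law in $C([0,T])$ to $\{\sqrt{k_\beta}\int_0^t\eta(s)\,dY_s\}_{t\in[0,T]}$.
\end{theorem}

As far as we know, all earlier proofs of the rate in Theorem \ref{thm:TV} use an estimate of the type \eqref{eq:pointwise}. So do its analogues for fractional heat equations \cite{ANTV}, integrable covariances \cite{CKNP} and wave equations \cite{NZ}, while \cite{BS,NXZ} also use bounds on the second derivative. Li and Milesis \cite{LM} recently avoided Malliavin derivatives by localization. Their results concern white noise in dimension one and the Kolmogorov distance.

Several ideas used below have precedents. Proposition \ref{prop:stein} is an adapted counterpart of the second-order Poincar\'e inequalities of Chatterjee \cite{Cha} and Nourdin, Peccati and Reinert \cite{NPR}, which involve the operator norm of $D^2F$. The first integration by parts in its proof is the one behind \cite{HNV,HNVZ,NZhou}. Privault \cite{Pri} obtained related Stein bounds for It\^o integrals in terms of derivatives of the integrand. Differentiation along adapted shifts goes back to Bismut \cite{Bis}, and Gronwall estimates for such shifts are familiar from transportation inequalities \cite{DGW,KS}. The embedding \eqref{eq:HLS} below is used in \cite{ANTV,NZ} to prove pointwise derivative bounds. Our contribution is the combination of Proposition \ref{prop:stein} and Lemma \ref{lem:key}, which makes those bounds unnecessary.

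Section \ref{sec:prel} states the classical tools that we need. Theorems \ref{thm:TV} and \ref{thm:FCLT} are proved in Sections \ref{sec:TV} and \ref{sec:FCLT}.

We work on a fixed interval $[0,T]$. The norm of $L^m(\Omega)$ is written $\|\cdot\|_m$ and that of $L^m(\R^d)$ is written $\|\cdot\|_{L^m}$. The Lipschitz constant of $\sigma$ is $L$. Constants $C$ may depend on $T,d,\beta,\sigma$ and the order of a moment, but on nothing else. Random fields are taken in jointly measurable versions.

\section{Preliminaries}\label{sec:prel}

\subsection*{The Riesz kernel}
Let $q'$ and $r$ be the exponents conjugate to $q$ and $q/2$. Thus
\begin{equation}\label{eq:exp}
\frac d{q'}=d-\frac\beta2,\qquad \frac dr=d-\beta,\qquad \frac1{q'}=\frac1r+\frac1q=\frac1{2r}+\frac12 .
\end{equation}
Let $\HH_0$ be the completion of $C_c^\infty(\R^d)$ for $\langle f,g\rangle_{\HH_0}=\iint f(x)g(y)|x-y|^{-\beta}dx\,dy$, and let $\HH=L^2([0,T];\HH_0)$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that
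\begin{equation}\label{eq:HLS}
\|f\|_{\HH_0}\le C\|f\|_{L^{q'}} .
\end{equation}
The adjoint of this embedding is a bounded linear map
\begin{equation}\label{eq:I}
I:\HH_0\to L^q(\R^d),\qquad \langle f,g\rangle_{\HH_0}=\int_{\R^d}f(y)\,Ig(y)\,dy\quad\text{for } f\in L^{q'}(\R^d).
\end{equation}
For a deterministic function $f$, a random field $\Phi$ and $m\ge2$, Minkowski's inequality and \eqref{eq:HLS} give
\begin{equation}\label{eq:basic}
\|f\Phi\|_{m;\HH}^2\le C\int_0^T\Big\|f(s,\cdot)\,\|\Phi(s,\cdot)\|_m\Big\|_{L^{q'}}^2\,ds .
\end{equation}
Since the Riesz kernel is positive, this also holds for Hilbert-valued $\Phi$, with the tensor product norm on the left.

Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$. The operator $P_t\phi=p_t*\phi$ is a contraction on each $L^m(\R^d)$, $1\le m\le\infty$. For $\phi\ge0$, H\"older's inequality and the last identity in \eqref{eq:exp} give
\begin{equation}\label{eq:heat}
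\big\|p_t(x-\cdot)\sqrt\phi\,\big\|_{L^{q'}}^2\le\|p_t\|_{L^r}\,P_t\phi(x)=Ct^{-\beta/2}P_t\phi(x).
\end{equation}

\subsection*{Stochastic calculus}
The noise is a cylindrical Brownian motion over $\HH_0$, and $(\mathcal F_t)$ denotes its completed filtration. Let $\PP_m$ be the space of predictable elements of $L^m(\Omega;\HH)$. For $h\in\PP_2$, let $\delta(h)$ be the It\^o--Walsh integral of $h$. We use the It\^o isometry, the Burkholder--Davis--Gundy (BDG) inequalities, and the martingale representation theorem in the following form: each $\mathcal F_T$-measurable $V\in L^q(\Omega)$ can be written as
\begin{equation}\label{eq:rep}
V=\E V+\delta(w),\qquad w\in\PP_q,\qquad\|w\|_{q;\HH}\le C_q\|V\|_q .
\end{equation}
The bound on $w$ follows from the BDG and Doob inequalities.

As usual, $\DD^{1,m}$ is the domain of $D$ in $L^m(\Omega)$, with norm $\|F\|_{1,m}=\|F\|_m+\|DF\|_{m;\HH}$, and $\DD^{1,m}(\HH)$ is its $\HH$-valued version. For a possibly random $h\in\HH$, put $D_hF=\langle DF,h\rangle_\HH$. For $v\in\DD^{1,2}(\HH)$, the element $D_hv$ of $\HH$ is defined by $\langle D_hv,e\rangle_\HH=D_h\langle v,e\rangle_\HH$ for all deterministic $e\in\HH$. We need three standard rules. For these and the preceding facts, see \cite[Chapter 1]{Nua} and, in the cylindrical setting, \cite[Chapters 4 and 5]{CT}.
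\begin{enumerate}
\item[(a)] \emph{Duality.} If $F\in\DD^{1,2}$ and $h\in\PP_2$, then $\E[F\delta(h)]=\E[D_hF]$.
\item[(b)] \emph{Chain rule.} If $F\in\DD^{1,m}$ and $f$ is Lipschitz, then $f(F)\in\DD^{1,m}$ and $Df(F)=\Sigma\,DF$ for a random variable $\Sigma$ with $|\Sigma|\le{\rm Lip}(f)$. One can take $\Sigma=f'(F)$ if $f\in C^1$. If $v\in\DD^{1,4}(\HH)$, then $\|v\|_\HH^2\in\DD^{1,2}$ and $D_h\|v\|_\HH^2=2\langle v,D_hv\rangle_\HH$.
\item[(c)] \emph{Commutation.} If $v\in\DD^{1,2}(\HH)$ is predictable, then $\delta(v)\in\DD^{1,2}$. For deterministic $h\in\HH$, the process $D_hv$ is predictable, it vanishes on $[0,a]$ if $h$ does, and
\begin{equation}\label{eq:comm}
D_h\delta(v)=\langle v,h\rangle_\HH+\delta(D_hv).
\end{equation}
\end{enumerate}

\subsection*{The solution}
Put $X(s,y)=\sigma(u(s,y))$ and $p^{t,x}(s,y)=\one_{\{s<t\}}p_{t-s}(x-y)$. The mild form of \eqref{eq:SHE} is
\begin{equation}\label{eq:mild}
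u(t,x)=1+\delta(p^{t,x}X).
\end{equation}
By \cite{Dal}, the Picard iterates converge in every $L^m(\Omega)$ to a predictable solution, all moments of $u$ are bounded on $[0,T]\times\R^d$, and the law of $u(t,x)$ does not depend on $x$. In particular $\E X(s,y)=\eta(s)$.

The next lemma is routine. Its only role is to justify the differentiations in Section \ref{sec:TV}.

\begin{lemma}\label{lem:routine}
{\rm (i)} If $v$ is regular and $h\in\PP_q$, then $D_hv\in\PP_2$ and \eqref{eq:comm} holds.

{\rm (ii)} For each $m\ge2$, the norm $\|u(t,x)\|_{1,m}$ is bounded on $[0,T]\times\R^d$. For deterministic $f\in L^2([0,T];L^{q'}(\R^d))$, the process $fX$ is regular and $D_h(fX)=fD_hX$.
\end{lemma}

\begin{proof}
(i) Let $h=\xi\one_{(a,b]}e$, with $e\in\HH_0$ and $\xi$ bounded and $\mathcal F_a$-measurable. Apply (c) to $\one_{(a,b]}e$ and multiply by $\xi$. The factor $\xi$ passes inside the It\^o integral, because the integrand vanishes on $[0,a]$. Such processes $h$ span a dense subspace of $\PP_q$. Since $q>2$ and $Dv$ has all moments, $h\mapsto D_hv$ is continuous from $\PP_q$ to $L^2(\Omega;\HH)$. Hence $D_hv$ is always predictable, and each term of \eqref{eq:comm} passes to the limit in $L^1(\Omega)$.

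(ii) If a field $\Phi$ is bounded in $\DD^{1,m}$, then $f\Phi\in\DD^{1,m}(\HH)$ and $D(f\Phi)=fD\Phi$. To see this, differentiate $\langle f\Phi,e\rangle_\HH=\iint f\Phi\,Ie\,dy\,ds$ under the integral sign, for $e$ in an orthonormal basis of $\HH$, and apply \eqref{eq:basic} to $\Phi$ and $D\Phi$. By (b), it remains to prove the first assertion.

Let $u_0=1$, $u_{n+1}(t,x)=1+\delta(p^{t,x}\sigma(u_n))$ and $a_n(t)=\sup_x\|u_n(t,x)\|_{1,m}^2$. Rules (b) and (c), the Hilbert-valued BDG inequality, \eqref{eq:basic} and \eqref{eq:heat} give
\[
a_{n+1}(t)\le C+C\int_0^t(t-s)^{-\beta/2}a_n(s)\,ds .
\]
As $\beta<2$, for large $\lambda$ we get $\sup_te^{-\lambda t}a_{n+1}(t)\le C+\frac12\sup_te^{-\lambda t}a_n(t)$. So the $a_n$ are uniformly bounded. A bound in $\DD^{1,m}$ is inherited by a limit in $L^m(\Omega)$ \cite[Lemma 1.5.3]{Nua}.
\end{proof}

\section{Proof of Theorem \ref{thm:TV}}\label{sec:TV}

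We start with the normal approximation, which does not involve the equation.

\begin{proof}[Proof of Proposition \ref{prop:stein}]
Let $F=\delta(v)$. For continuous $g:\R\to[0,1]$, Stein's equation $f'(x)-xf(x)=g(x)-\E g(Z)$ has a $C^1$ solution with $|f'|\le2$ \cite[Theorem 3.3.1]{NP}. Such functions $g$ suffice to compute $d_{\rm TV}$, so we must bound $|\E[Ff(F)-f'(F)]|$.

By \eqref{eq:rep}, $f'(F)=\E f'(F)+\delta(w)$ with $\|w\|_{q;\HH}\le 2C_q$. Duality and Lemma \ref{lem:routine}(i) give the first line below. For the second, insert the representation of $f'(F)$ and use $\E\|v\|_\HH^2=1$. For the third, use duality again and the It\^o isometry:
\begin{align*}
\E[Ff(F)]&=\E[f'(F)D_vF]=\E\big[f'(F)\big(\|v\|_\HH^2+\delta(D_vv)\big)\big]\\
&=\E f'(F)+\E\big[\delta(w)\|v\|_\HH^2\big]+\E\big[\delta(w)\,\delta(D_vv)\big]\\
&=\E f'(F)+2\,\E\langle v,D_wv\rangle_\HH+\E\langle w,D_vv\rangle_\HH .
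\end{align*}
Both $v$ and $w$ belong to $\PP_q$. By the Cauchy--Schwarz inequality and the hypothesis, the last two terms together are at most $3\varepsilon\|v\|_{q;\HH}\|w\|_{q;\HH}$ in absolute value.
\end{proof}

The following lemma contains all the information on spatial decay that we need.

\begin{lemma}\label{lem:key}
For all $h\in\PP_q$ and $t\in[0,T]$,
\[
\Big(\int_{\R^d}\|D_hu(t,x)\|_2^q\,dx\Big)^{1/q}\le C\|h\|_{q;\HH}.
\]
Since $|D_hX|\le L|D_hu|$, the same holds with $X$ in place of $u$.
\end{lemma}

\begin{proof}
Put $M_t(x)=\|D_hu(t,x)\|_2^2$, which is bounded by Lemma \ref{lem:routine}(ii) and H\"older's inequality. Write $X_s=X(s,\cdot)$ and $g_s=Ih(s)$. By \eqref{eq:mild}, \eqref{eq:I} and Lemma \ref{lem:routine},
\begin{equation}\label{eq:Dh}
D_hu(t,x)=\int_0^tP_{t-s}(X_sg_s)(x)\,ds+\delta(p^{t,x}D_hX).
\end{equation}
By the Cauchy--Schwarz inequality, the square of the first term is at most $A_t(x)\Gamma_t(x)$, where
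\[
A_t=\int_0^tP_{t-s}(X_s^2)\,ds,\qquad \Gamma_t=\int_0^tP_{t-s}(g_s^2)\,ds .
\]
As $\|A_t(x)\|_r\le C$, its second moment is at most $Cb_t(x)$, where $b_t(x)=\|\Gamma_t(x)\|_{q/2}$. By \eqref{eq:I}, almost surely
\[
\|\Gamma_t\|_{L^{q/2}}\le\int_0^t\|g_s\|_{L^q}^2\,ds\le C\|h\|_\HH^2 .
\]
Raising this to the power $q/2$ and taking expectations, we obtain
\begin{equation}\label{eq:b}
\|b_t\|_{L^{q/2}}\le C\|h\|_{q;\HH}^2 .
\end{equation}
The second term of \eqref{eq:Dh} is estimated by the isometry, \eqref{eq:basic} and \eqref{eq:heat}. Altogether,
\[
M\le Cb+KM,\qquad\text{where}\quad (K\phi)_t=C\int_0^t(t-s)^{-\beta/2}P_{t-s}\phi_s\,ds .
\]
Choose $\lambda$ so that $C\int_0^\infty e^{-\lambda s}s^{-\beta/2}ds\le\frac12$. The positive operator $K$ then has norm at most $\frac12$ for each of the norms $\sup_{t\le T}e^{-\lambda t}\|\phi_t\|_{L^m}$, $1\le m\le\infty$. The case $m=\infty$ shows that $K^nM\to0$, so iteration gives $M\le C\sum_{n\ge0}K^nb$. The case $m=q/2$ and \eqref{eq:b} now give $\|M_t\|_{L^{q/2}}\le C\|h\|_{q;\HH}^2$, which is the claim.
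\end{proof}

We turn to the variance. Fix $t\in[0,T]$ and put $\varphi_R(s,\cdot)=\one_{\{s<t\}}P_{t-s}\one_{B_R}$. Integrating \eqref{eq:mild} over $B_R$ and using \eqref{eq:exp}, we have
\begin{equation}\label{eq:phi}
G_R(t)=\delta(\varphi_RX),\qquad \|\varphi_R(s,\cdot)\|_{L^{q'}}\le CR^{d-\frac\beta2},\qquad\|\varphi_R(s,\cdot)\|_{L^r}\le CR^{d-\beta}.
\end{equation}
The symmetric difference of $B_1$ and $B_1+z$ has volume at most $C|z|$. So the function $P_\tau\one_{B_1}-\one_{B_1}$, which is bounded by one, has $L^1$ norm at most $C\sqrt\tau$. By scaling,
\begin{equation}\label{eq:boundary}
R^{\frac\beta2-d}\|P_\tau\one_{B_R}-\one_{B_R}\|_{L^{q'}}=\|P_{\tau/R^2}\one_{B_1}-\one_{B_1}\|_{L^{q'}}\le C\big(\sqrt\tau/R\big)^{1/q'}.
\end{equation}
Define the centered Gaussian process
\[
N_R(t)=R^{\frac\beta2-d}\,\delta\big(\one_{[0,t]\times B_R}\,\eta\big).
\]
Since $\|\one_{B_R}\|_{\HH_0}^2=k_\beta R^{2d-\beta}$, its covariance is $\E[N_R(t)N_R(t')]=k_\beta\int_0^{t\wedge t'}\eta^2(s)\,ds$ for every $R$.

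\begin{proposition}\label{prop:L2}
For each $t\in[0,T]$, $\|R^{\frac\beta2-d}G_R(t)-N_R(t)\|_2\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
With $\chi=\one_{[0,t]\times B_R}$, the difference equals
\[
R^{\frac\beta2-d}\,\delta\big((\varphi_R-\chi)X\big)+R^{\frac\beta2-d}\,\delta\big(\chi\,(X-\eta)\big).
\]
The first term tends to zero in $L^2(\Omega)$ by \eqref{eq:basic} and \eqref{eq:boundary}. The second has variance
\begin{equation}\label{eq:rem}
\int_0^t\int_{B_1^2}c_s(Rx,Ry)\,|x-y|^{-\beta}\,dx\,dy\,ds,
\end{equation}
where $c_s(x,y)={\rm Cov}(X(s,x),X(s,y))$. For fixed $(s,x)$, use \eqref{eq:rep} to write $X(s,x)=\eta(s)+\delta(w)$ with $\|w\|_{q;\HH}\le C$. By duality $c_s(x,y)=\E[D_wX(s,y)]$, so Lemma \ref{lem:key} gives $\int|c_s(x,y)|^qdy\le C$, uniformly in $(s,x)$. Hence $\int|c_s(Rx,Ry)|^qdy\le CR^{-d}$. The uniformly bounded functions $c_s(Rx,Ry)$ therefore tend to zero in measure on $[0,t]\times B_1^2$. Since $\beta<d$, dominated convergence shows that \eqref{eq:rem} tends to zero.
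\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Take $T=t$. Proposition \ref{prop:L2} gives the limit in \eqref{eq:var}. By \eqref{eq:mild}, \eqref{eq:basic} and \eqref{eq:heat},
\[
|\eta(s)-\sigma(1)|^2\le L^2\|u(s,0)-1\|_2^2\le Cs^{1-\beta/2}.
\]
So $\eta$ does not vanish near $0$, and the limit is positive. For the same reason, Jensen's inequality gives $\sigma_R^2=\E\|\varphi_RX\|_\HH^2\ge\|\varphi_R\eta\|_\HH^2>0$ for every $R>0$.

The process $v=\varphi_RX/\sigma_R$ is regular, and $\|v\|_{2;\HH}=1$. By \eqref{eq:basic} and \eqref{eq:phi},
\[
\|\varphi_RX\|_{q;\HH}\le CR^{d-\frac\beta2}.
\]
For $h\in\PP_q$, apply \eqref{eq:basic}, then H\"older's inequality with $\frac1{q'}=\frac1r+\frac1q$, then Lemma \ref{lem:key}:
\[
\|\varphi_RD_hX\|_{2;\HH}\le C\sup_{s\le t}\|\varphi_R(s,\cdot)\|_{L^r}\Big\|\,\|D_hX(s,\cdot)\|_2\Big\|_{L^q}\le CR^{d-\beta}\|h\|_{q;\HH}.
\]
Proposition \ref{prop:stein} now yields
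\begin{equation}\label{eq:final}
d_{\rm TV}\big(G_R(t)/\sigma_R,\,Z\big)\le C\,\frac{R^{d-\frac\beta2}\,R^{d-\beta}}{\sigma_R^2}.
\end{equation}
By \eqref{eq:var}, there is an $R_0$ such that the right side is at most $CR^{-\beta/2}$ for $R\ge R_0$. For $R<R_0$ we have $d_{\rm TV}\le1\le R_0^{\beta/2}R^{-\beta/2}$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:final} uses neither stationarity nor the shape of the ball. Take any bounded measurable deterministic initial condition and any $\psi\in L^1(\R^d)\cap L^\infty(\R^d)$, and let $G=\int\psi(x)[u(t,x)-\E u(t,x)]\,dx$. If ${\rm Var}(G)>0$, the same proof gives
\[
d_{\rm TV}\Big(G/\sqrt{{\rm Var}(G)},\,Z\Big)\le C\,\frac{\|\psi\|_{L^{q'}}\|\psi\|_{L^r}}{{\rm Var}(G)},
\]
where $C$ now also depends on $\sup|u(0,\cdot)|$.
\end{remark}

\section{Proof of Theorem \ref{thm:FCLT}}\label{sec:FCLT}

\begin{proof}[\bf Convergence of finite-dimensional distributions]
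For every $R$, the process $N_R$ has exactly the law of the claimed limit, since both are centered Gaussian with the same covariance. It remains to apply Proposition \ref{prop:L2} at each of finitely many times.
\end{proof}

\begin{proof}[\bf Tightness]
Let $0\le s<t\le T$ and $R\ge1$. By \eqref{eq:phi}, $G_R(t)-G_R(s)=\delta(fX)$, where
\[
f(\tau,\cdot)=\one_{\{\tau<s\}}P_{s-\tau}\big(P_{t-s}\one_{B_R}-\one_{B_R}\big)+\one_{\{s\le\tau<t\}}P_{t-\tau}\one_{B_R}.
\]
For $m\ge2$, the BDG inequality, \eqref{eq:basic}, \eqref{eq:phi} and \eqref{eq:boundary} give
\[
R^{\frac\beta2-d}\|G_R(t)-G_R(s)\|_m\le C(t-s)^{1/(2q')}+C(t-s)^{1/2}\le C(t-s)^{1/4},
\]
because $q'<2$. Since $G_R(0)=0$, Kolmogorov's criterion with $m>4$ provides continuous versions and shows that their laws are tight in $C([0,T])$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANTV} O. Assaad, D. Nualart, C. A. Tudor and L. Viitasaari, Quantitative normal approximations for the stochastic fractional heat equation, arXiv:2007.15148.

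\bibitem{BS} R. M. Balan and M. Salins, Gaussian fluctuations for the nonlinear stochastic heat equation with drift, arXiv:2512.12119.

\bibitem{Bis} J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{56} (1981), 469--505.

\bibitem{CT} R. Carmona and M. Tehranchi, \emph{Interest Rate Models: an Infinite Dimensional Stochastic Analysis Perspective}, Springer, 2006.

\bibitem{Cha} S. Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} \textbf{143} (2009), 1--40.

\bibitem{CH} L. Chen and J. Huang, Regularity and strict positivity of densities for the stochastic heat equation on $\R^d$, preprint, 2019.

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method, arXiv:2008.02408.

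\bibitem{Dal} R. C. Dalang, Extending martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} \textbf{4} (1999), no. 6.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, \emph{Ann. Probab.} \textbf{32} (2004), 2702--2732.

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari, A central limit theorem for the stochastic heat equation, \emph{Stochastic Process. Appl.} \textbf{130} (2020), 7170--7184.

\bibitem{HNVZ} J. Huang, D. Nualart, L. Viitasaari and G. Zheng, Gaussian fluctuations for the stochastic heat equation with colored noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020), 402--421.

\bibitem{KS} D. Khoshnevisan and A. Sarantsev, Talagrand concentration inequalities for stochastic partial differential equations, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{7} (2019), 679--698.

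\bibitem{LM} R. Li and D. Milesis, Gaussian fluctuations of measurable observables of stochastic partial differential equations, arXiv:2612.17288.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}, Cambridge University Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, Second order Poincar\'e inequalities and CLTs on Wiener space, \emph{J. Funct. Anal.} \textbf{257} (2009), 593--609.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{NXZ} D. Nualart, P. Xia and G. Zheng, Quantitative central limit theorems for the parabolic Anderson model driven by colored noises, arXiv:2109.03875.

\bibitem{NZ} D. Nualart and G. Zheng, Central limit theorems for stochastic wave equations in dimensions one and two, arXiv:2005.13587.

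\bibitem{NZhou} D. Nualart and H. Zhou, Total variation estimates in the Breuer--Major theorem, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{57} (2021), 740--777.

\bibitem{Pri} N. Privault, Stein approximation for It\^o and Skorohod integrals by Edgeworth type expansions, \emph{Electron. Commun. Probab.} \textbf{20} (2015), no. 35.

\end{thebibliography}

\end{document}
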